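\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hra}{\hookrightarrow}

\title{Entropy numbers of embeddings of smoothness Morrey spaces by rounding and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Haroske and Skrzypczak for the entropy numbers of compact embeddings between smoothness Morrey spaces on bounded domains. Upper bounds come from rounding wavelet coefficients and counting lattice points, and lower bounds from one greedy packing. In one range of parameters the original statement is false, and we correct it. The argument gives the exact order for all compact embeddings, except at one critical smoothness, where a power of the logarithm remains undetermined.
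\end{abstract}

\section{Introduction}

Let $\Omega\subset\Rd$ be a non-empty bounded open set, and let $s_i\in\R$, $0<p_i\le u_i<\infty$, $0<q_i\le\infty$, $i=1,2$. We consider the embedding
\begin{equation}\label{id}
\id:\cA^{s_1}_{u_1,p_1,q_1}(\Omega)\hra\cA^{s_2}_{u_2,p_2,q_2}(\Omega),
\end{equation}
where each $\cA$ stands for the Besov--Morrey scale $\cN$ of Kozono and Yamazaki \cite{KY} or the Triebel--Lizorkin--Morrey scale $\cE$ of Tang and Xu \cite{TX}. These scales are built on the Morrey quasi-norm
\begin{equation}\label{morrey}
\|f\mid\cM_{u,p}\|=\sup_Q\,|Q|^{1/u}\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p},\qquad 0<p\le u<\infty,
\end{equation}
where $Q$ runs over all dyadic cubes. Throughout the paper,
\begin{equation}\label{par}
\gamma=\frac{s_1-s_2}{d},\qquad
\beta=\max\Big\{0,\ \frac1{u_1}-\frac1{u_2},\ \frac{p_1}{u_1}\Big(\frac1{p_1}-\frac1{p_2}\Big)\Big\},\qquad
\gamma_*=\frac{u_1}{p_1}\,\beta,
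\end{equation}
and, when $p_1<u_1$,
\[
\alpha=\frac{u_1}{u_1-p_1}\,(\gamma-\beta).
\]

Haroske and Skrzypczak showed that \eqref{id} is compact exactly when $\gamma>\beta$; see \cite{HS13,HS14} for smooth domains. For $p_i=u_i$ one has the classical rate $e_k(\id)\sim k^{-\gamma}$; see Edmunds and Triebel \cite{ET}. The main result of \cite{HS} (Theorems 4.2 and 4.4 there) states the following for $\gamma>\beta$.
\begin{itemize}
\item[\bf(a)] If $\beta=\max\{0,\frac1{u_1}-\frac1{u_2}\}$, or if $\beta>\max\{0,\frac1{u_1}-\frac1{u_2}\}$ and $\gamma>\frac1{p_1}-\frac1{p_2}$, then $e_k(\id)\sim k^{-\gamma}$.
\item[\bf(b)] In all other cases $c\,k^{-\alpha}\le e_k(\id)\le c_\varepsilon k^{-\alpha+\varepsilon}$ for every $\varepsilon>0$.
\end{itemize}

Assertion (a) cannot be proved as it stands: it is false when
\begin{equation}\label{bad}
0<\beta=\frac1{u_1}-\frac1{u_2}<\gamma\le\frac{u_1}{p_1}\Big(\frac1{u_1}-\frac1{u_2}\Big).
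\end{equation}
In fact (a) and (b) contradict each other; see Remark~\ref{rem-false}. The correct dividing point is always $\gamma_*$. In Theorem~\ref{main} we prove that
\[
e_k(\id)\sim
\begin{cases}
k^{-\gamma}&\text{if }\gamma>\gamma_*,\\[2pt]
\big(k/\log(1+k)\big)^{-\alpha}&\text{if }\beta<\gamma<\gamma_*,
\end{cases}
\]
and that for $\gamma=\gamma_*>\beta$ the second formula holds up to a power of $\log(1+k)$. This contains all of (b), proves (a) outside \eqref{bad}, and disproves (a) at every point of \eqref{bad}.

The closest work after \cite{HS} is the recent preprint of Liu \cite{Liu} on generalised Besov--Morrey spaces on smooth domains. Specialised to our spaces, the sharp results listed in its introduction concern two ranges: $p_1\ge p_2$ with $u_1\ge u_2$, and $p_1<p_2$ with $p_1/p_2\le u_1/u_2$. In the second range Liu removes the $\varepsilon$ from (b) for $\gamma<\gamma_*$, and leaves only a logarithmic gap for $\gamma=\gamma_*$ (Theorems 4.5, 4.7 and Corollary 4.10 there). Thus the rate $(k/\log k)^{-\alpha}$ is due to Liu in that range. Liu also observes that, in the generalised setting, the classical rate may fail even if $p_1=p_2$. The range $u_1/u_2<\min\{1,p_1/p_2\}$ lies outside these two ranges.

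Our main point is the proof. The one in \cite{HS} separates several configurations of $p_i,u_i$. It uses Sch\"utt's theorem \cite{Sch}, operator ideal quasi-norms, interpolation of entropy numbers and of spaces, a limiting embedding theorem and an extension operator. Sch\"utt's theorem and an extension operator also enter in \cite[Section 3]{Liu}. We need none of these. Apart from basic embeddings, the only quoted result is the wavelet characterisation. All configurations of $p_i,u_i$ are handled at once by the pointwise inequality $\min\{|x|,t\}\le t^{1-\eta}|x|^\eta$ with a suitable $\eta$.

The individual tools are old. Level-dependent quantisation is a known way to cover Besov balls; see \cite{BM} and, for related coding schemes, \cite{CDDD}. Counting lattice points by an exponential sum is the device used in \cite{EOR}. The packing is the Gilbert--Varshamov argument \cite{Gil}, applied to sparse vectors as in \cite{Kue}. Lemma~\ref{trunc} varies a multiplicative inequality from the proof of \cite[Proposition 3.12]{HS}, where the exponent is $p_1/p_2$. Vectors with about $2^{jd(1-p_1/u_1)}$ non-zero entries already give the lower bound in \cite{HS}.

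Section~\ref{prelim} collects the definitions. Section~\ref{seq} constructs nets and packings in sequence spaces, and Section~\ref{func} carries them over to $\Omega$.

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ if $A\le cB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Constants may depend on $d$, $\Omega$ and the parameters of the spaces, but never on $j,J,k,t$. Let $\N_0=\N\cup\{0\}$, $\log^+t=\max\{0,\log t\}$ and $I=[0,1)^d$. The dyadic cubes of level $j$ are $Q_{j,m}=2^{-j}(m+I)$, $m\in\Z^d$.

\subsection{Smoothness Morrey spaces on $\Rd$}

Using balls instead of dyadic cubes in \eqref{morrey} gives an equivalent quasi-norm. Let $(\varphi_j)_{j\in\N_0}$ be a smooth dyadic resolution of unity, and put $f_j=\mathcal F^{-1}(\varphi_j\mathcal Ff)$. For $s\in\R$, $0<p\le u<\infty$ and $0<q\le\infty$, the spaces $\cN^s_{u,p,q}(\Rd)$ and $\cE^s_{u,p,q}(\Rd)$ consist of the $f\in\mathcal S'(\Rd)$ for which, respectively,
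\[
\big\|\big(2^{js}\|f_j\mid\cM_{u,p}\|\big)_j\mid\ell_q\big\|
\qquad\text{and}\qquad
\big\|\,\|(2^{js}f_j(\cdot))_j\mid\ell_q\|\mid\cM_{u,p}\big\|
\]
are finite. Monotonicity of the $\ell_q$ quasi-norms and Minkowski's inequality give
\begin{equation}\label{sandwich}
\cN^s_{u,p,\min\{p,q\}}(\Rd)\hra\cA^s_{u,p,q}(\Rd)\hra\cN^s_{u,p,\infty}(\Rd),\qquad\cA\in\{\cN,\cE\}.
\end{equation}

Let $\psi_0$ be the scaling function and $\psi_1,\dots,\psi_{2^d-1}$ the wavelets of a real, compactly supported tensor product Daubechies system in $C^M(\Rd)$. Put $\psi_{\ell,j,m}=\psi_\ell(2^j\cdot-m)$ for $j\in\N_0$ and $m\in\Z^d$. For $\ell=0$ only $j=0$ is admitted, and coefficients with $\ell=0$, $j\ge1$ are understood to be zero. The following theorem goes back to \cite{Saw,Ros}; for this form see \cite[Theorem 3.1]{HMS} with $\varphi(t)=t^{d/u}$.

\begin{theorem}\label{wavelet}
Let $s\in\R$, $0<p\le u<\infty$, $0<q\le\infty$, and let the order of the Daubechies system be sufficiently large. Then $g\in\mathcal S'(\Rd)$ belongs to $\cN^s_{u,p,q}(\Rd)$ if and only if $g=\sum\lambda_{\ell,j,m}\psi_{\ell,j,m}$, unconditionally in $\mathcal S'(\Rd)$, with
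\[
\sum_\ell\Big\|\Big(2^{js}\Big\|\sum_m\lambda_{\ell,j,m}\chi_{Q_{j,m}}\mid\cM_{u,p}\Big\|\Big)_j\mid\ell_q\Big\|<\infty.
\]
Every such series converges, its coefficients are $\lambda_{\ell,j,m}=2^{jd}\langle g,\psi_{\ell,j,m}\rangle$, and the displayed expression is an equivalent quasi-norm.
\end{theorem}

We fix one system that serves for the finitely many spaces used below. Since $\cN^s_{u,p,\infty}(\Rd)\hra B^{s-d/u}_{\infty,\infty}(\Rd)$ by \cite[Proposition 2.6, Corollary 3.3]{YSY}, we may assume that all distributions involved have order less than $M$. Then $\langle g,\psi_{\ell,j,m}\rangle$ is the usual pairing, and it depends only on $g$ in a neighbourhood of $\supp\psi_{\ell,j,m}$.

\subsection{Spaces on domains}

The space $\cA^s_{u,p,q}(\Omega)$ consists of the restrictions $f=g|_\Omega$ with $g\in\cA^s_{u,p,q}(\Rd)$. The quasi-norm of $f$ is the infimum of the quasi-norms of all such $g$. We abbreviate $X_i=\cA^{s_i}_{u_i,p_i,q_i}(\Omega)$, and $B$ denotes the closed unit ball of $X_1$.

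\subsection{Entropy numbers}

The entropy number $e_k(\id)$ is the infimum of all $\delta>0$ such that $2^{k-1}$ balls of radius $\delta$ in $X_2$ cover $B$.

Let $A$ be a subset of a quasi-normed space. An \emph{$(H,\delta)$-net} of $A$ is a set of at most $2^H$ points such that each point of $A$ is within distance $\delta$ of one of them. An \emph{$(H,\delta)$-packing} of $A$ is a set of at least $2^H$ points of $A$ with mutual distances at least $\delta$. An $(H,\delta)$-net of $B$ in $X_2$ gives
\begin{equation}\label{net}
e_k(\id)\le\delta\qquad\text{for }k\ge H+1.
\end{equation}
By the pigeonhole principle and the quasi-triangle inequality, an $(H,\delta)$-packing of $B$ in $X_2$ gives
\begin{equation}\label{pack}
e_k(\id)\gtrsim\delta\qquad\text{for }k\le H.
\end{equation}

\section{Nets and packings in sequence spaces}\label{seq}

We regard the coefficients of one level as a step function. Let $V_j$ be the space of complex functions on $I$ that are constant on each of the $2^{jd}$ dyadic cubes of level $j$ in $I$. We write $\|x\|_{u,p}$ for the quasi-norm \eqref{morrey} of $x\in V_j$ extended by zero. Since $p\le u$, only cubes $Q\subset I$ matter in the supremum.

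The quantity $\|x\|_{u,p}$ is monotone in $|x|$, and $\|1\|_{u,p}=1$. It is non-decreasing in $u$ because $|Q|\le1$, and in $p$ by H\"older's inequality. Testing with $I$ and with the cubes of level $j$ gives
\begin{equation}\label{test}
\|x\|_{u,p}\ge\max\big\{\|x\mid L_p(I)\|,\ 2^{-jd/u}\sup|x|\big\},\qquad x\in V_j.
\end{equation}
Put $U_j=\{x\in V_j:\|x\|_{u_1,p_1}\le1\}$ and
\[
\theta=\frac{p_1}{u_1},\qquad\eta=\min\Big\{1,\frac{u_1}{u_2},\frac{p_1}{p_2}\Big\}.
\]
Then $0<\theta,\eta\le1$, and \eqref{par} becomes
\[
\beta=\frac{1-\eta}{u_1},\qquad\gamma_*=\frac{1-\eta}{p_1}.
\]

\begin{lemma}\label{trunc}
If $x\in U_j$, $y\in V_j$, $t>0$ and $|y|\le\min\{|x|,t\}$, then
\[
\|y\|_{u_2,p_2}\le\min\{t,t^{1-\eta}\}.
\]
In particular, $\|x\|_{u_2,p_2}\le2^{jd\beta}$ for all $x\in U_j$.
\end{lemma}

\begin{proof}
The bound $t$ follows from $|y|\le t$. Next, $|y|\le t^{1-\eta}|x|^\eta$, $\eta u_2\le u_1$ and $\eta p_2\le p_1$. Hence
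\[
\|y\|_{u_2,p_2}\le t^{1-\eta}\|x\|_{\eta u_2,\eta p_2}^\eta\le t^{1-\eta}\|x\|_{u_1,p_1}^\eta\le t^{1-\eta}.
\]
By \eqref{test} we may take $y=x$ and $t=2^{jd/u_1}$, which gives the last claim.
\end{proof}

Let $R_tx$ be obtained from $x$ by rounding real and imaginary parts towards zero to integer multiples of $t>0$. Then $|R_tx|\le|x|$ and $|x-R_tx|\le\min\{|x|,2t\}$. Lemma~\ref{trunc} therefore gives
\begin{equation}\label{error}
\|x-R_tx\|_{u_2,p_2}\le2\min\{t,t^{1-\eta}\},\qquad x\in U_j.
\end{equation}

\begin{lemma}\label{count}
Let $0<r\le p_1$. There is $c_r>0$ such that for all $j\in\N_0$ and $t>0$,
\[
\log\#R_t(U_j)\le c_r\,2^{jd}\,t^{-r}(1+\log^+t).
\]
\end{lemma}

\begin{proof}
Put $n=2^{jd}$ and $G=\Z+\mathrm i\Z$. For $x\in U_j$ we have $\|x\mid L_r(I)\|\le1$ by \eqref{test}. So the values of $t^{-1}R_tx$ form a point $z\in G^n$ with $\sum_m|z_m|^r\le nt^{-r}$. For any $\mu\ge1$ the number of such points is at most
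\[
\sum_{z\in G^n}\exp\Big(\mu nt^{-r}-\mu\sum_m|z_m|^r\Big)
=e^{\mu nt^{-r}}\Big(\sum_{\zeta\in G}e^{-\mu|\zeta|^r}\Big)^n.
\]
Since $|\zeta|\ge1$ for $\zeta\ne0$, the last sum is at most $1+Ce^{1-\mu}$, where $C=\sum_{\zeta\ne0}e^{-|\zeta|^r}<\infty$. Take $\mu=1+r\log^+t$, so that $e^{1-\mu}\le t^{-r}$. The logarithm of the number of points is then at most $nt^{-r}(\mu+C)$.
\end{proof}

Now we combine the levels. Let $\rho=\min\{p_2,q_2\}$ and $K=\prod_{j\ge0}U_j$. Let $Y$ be the space of sequences $y=(y_j)_{j\ge0}$, $y_j\in V_j$, with
\[
\|y\mid Y\|=\Big(\sum_{j\ge0}\big(2^{-jd\gamma}\|y_j\|_{u_2,p_2}\big)^\rho\Big)^{1/\rho}<\infty.
\]
If $\gamma>\beta$, then $K$ is a bounded subset of $Y$ by Lemma~\ref{trunc}.

\begin{proposition}\label{upper}
Let $\gamma>\beta$, $J\in\N$ and $N=2^{Jd}$. Then $K$ has an $(H,\delta)$-net in $Y$ with
\[
\begin{array}{llll}
\text{\upshape\bfseries(i)}&H\lesssim N,&\delta\lesssim N^{-\gamma}&\text{if }\gamma>\gamma_*,\\[3pt]
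\text{\upshape\bfseries(ii)}&H\lesssim JN^{1-\theta},&\delta\lesssim N^{\beta-\gamma}&\text{if }\gamma<\gamma_*,\\[3pt]
\text{\upshape\bfseries(iii)}&H\lesssim J^2N^{1-\theta},&\delta\lesssim J^{1/\rho}N^{\beta-\gamma}&\text{if }\gamma=\gamma_*.
\end{array}
\]
\end{proposition}

\begin{proof}
Put $w_j=2^{(j-J)d}$, so that $2^{jd}=Nw_j$. We approximate $x\in K$ by rounding $x_j$ with a step $t_j$. Let $\delta_j$ bound the resulting error at level $j$, including the weight $2^{-jd\gamma}$. Let $H_j$ be the binary logarithm of the number of possible outcomes at that level. We obtain an $(H,\delta)$-net with $H=\sum_jH_j$ and $\delta=(\sum_j\delta_j^\rho)^{1/\rho}$. Note that if $\sum_jH_j<\infty$, then $H_j=0$ for all but finitely many $j$.

\emph{Step 1.} Let $\gamma>\gamma_*$. Both $(1-\eta)\gamma$ and $(1-\eta)/p_1$ are less than $\gamma$. So we can fix $\kappa>\max\{\gamma,1/p_1\}$ with $(1-\eta)\kappa<\gamma$. Take $t_j=w_j^\kappa$ for all $j$. By \eqref{error},
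\[
\delta_j\lesssim N^{-\gamma}\min\big\{w_j^{\kappa-\gamma},\ w_j^{(1-\eta)\kappa-\gamma}\big\}.
\]
Lemma~\ref{count}, with $r=1/(2\kappa)$ for $j\le J$ and with $r=p_1$ for $j>J$, gives
\[
H_j\lesssim Nw_j^{1/2}\quad(j\le J),\qquad H_j\lesssim Nw_j^{1-\kappa p_1}(j-J)\quad(j>J).
\]
The bounds for $\delta_j$ and $H_j$ decay exponentially in $|j-J|$. Summation proves (i).

\emph{Step 2.} Let $\beta<\gamma\le\gamma_*$; then $\eta<1$. Fix $\kappa$ with
\[
\frac{\gamma}{1-\eta}\le\kappa\le\frac1{p_1},
\]
both inequalities being strict if $\gamma<\gamma_*$. For $j\le J$ take $t_j=N^{1/u_1}w_j^\kappa$, so that $1+\log^+t_j\lesssim J$. By \eqref{error} and Lemma~\ref{count} with $r=p_1$,
\[
\delta_j\lesssim N^{\beta-\gamma}w_j^{(1-\eta)\kappa-\gamma},\qquad H_j\lesssim JN^{1-\theta}w_j^{1-\kappa p_1}\qquad(j\le J).
\]
For $j>J$ replace $x_j$ by $0$. Then $H_j=0$, and $\delta_j\le N^{\beta-\gamma}w_j^{\beta-\gamma}$ by Lemma~\ref{trunc}. If $\gamma<\gamma_*$, all these bounds decay exponentially in $|j-J|$, and (ii) follows. If $\gamma=\gamma_*$, the bounds for the $J+1$ levels $j\le J$ do not depend on $j$, and (iii) follows.
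\end{proof}

For the lower bounds one level suffices.

\begin{proposition}\label{lower}
Let $j\in\N$. With respect to $\|\cdot\|_{u_2,p_2}$, the set $U_j$ has an $(H,\delta)$-packing with
\[
\begin{array}{llll}
\text{\upshape\bfseries(i)}&H\gtrsim2^{jd},&\delta\gtrsim1&\text{in all cases},\\[3pt]
\text{\upshape\bfseries(ii)}&H\gtrsim j\,2^{jd(1-\theta)},&\delta\gtrsim2^{jd\beta}&\text{if }\beta>0.
\end{array}
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $0\le\nu\le j$, $n=2^{\nu d}$ and $D=2^{(j-\nu)d}$. In each of the $n$ cubes of level $\nu$ in $I$, choose one of its $D$ subcubes of level $j$ and a sign. Let $x\in V_j$ equal the chosen signs on the chosen subcubes and vanish elsewhere. These functions correspond to the words of length $n$ over an alphabet of $L=2D$ letters.

On a dyadic cube $Q\subset I$ of level at most $\nu$, the mean of $|x|^{p_1}$ is $1/D$. A smaller dyadic cube meets at most one chosen subcube, so by H\"older's inequality it contributes at most $\|x\mid L_{u_1}(Q)\|\le2^{-jd/u_1}$ to \eqref{morrey}. Thus
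\begin{equation}\label{size}
\|x\|_{u_1,p_1}\le\max\{D^{-1/p_1},\ 2^{-jd/u_1}\}.
\end{equation}

The number of words that differ from a given word in at most $n/6$ places is
\[
\sum_{l\le n/6}\binom nl(L-1)^l\le L^{n/3}\Big(1+\frac{L-1}{L^2}\Big)^n\le L^{n/3}\Big(\frac54\Big)^n\le L^{2n/3}.
\]
Hence a maximal family of words that pairwise differ in more than $n/6$ places has at least $L^{n/3}$ members. For two distinct members $x,x'$ we have $|x-x'|\ge1$ on more than $n/6$ cubes of level $j$. By \eqref{test},
\begin{equation}\label{dist}
\|x-x'\|_{u_2,p_2}\ge\max\{(6D)^{-1/p_2},\ 2^{-jd/u_2}\}.
\end{equation}

\emph{Step 2.} The choice $\nu=j$, so that $D=1$, proves (i). For (ii) take $\nu=j-\lceil\theta j\rceil$. Then $2^{jd\theta}\le D\le2^d2^{jd\theta}$ and $\frac n3\log_2L\gtrsim j2^{jd(1-\theta)}$. By \eqref{size} the functions $2^{jd/u_1}x$ belong to $U_j$. By \eqref{dist} their mutual distances are at least a constant multiple of
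\[
\max\big\{2^{jd(\frac1{u_1}-\frac\theta{p_2})},\ 2^{jd(\frac1{u_1}-\frac1{u_2})}\big\},
\]
which equals $2^{jd\beta}$ because $\beta>0$.
\end{proof}

\section{Entropy numbers of embeddings on bounded domains}\label{func}

We first transfer nets and packings to $\Omega$, by the usual wavelet localisation; cf.\ \cite[Section 4]{HS}. No regularity of the boundary is needed. For $x\in V_j$ we denote by $x(m)$ its value on $Q_{j,m}\subset I$.

\begin{lemma}\label{transfer}
There are constants $C,c>0$ with the following properties.
\begin{itemize}
\item[\upshape\bfseries(i)] If $\gamma>\beta$, then $X_1\hra X_2$, and every $(H,\delta)$-net of $K$ in $Y$ yields a $(CH,C\delta)$-net of $B$ in $X_2$.
\item[\upshape\bfseries(ii)] If $X_1\hra X_2$, then every $(H,\delta)$-packing of $U_j$ with respect to $\|\cdot\|_{u_2,p_2}$ yields an $(H,c\,2^{-jd\gamma}\delta)$-packing of $B$ in $X_2$.
\end{itemize}
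\end{lemma}

\begin{proof}
\emph{Step 1.} As $\Omega$ is bounded, there is a finite set $Z\subset\Z^d$ such that $Q_{j,m}\subset Z+I$ whenever $\supp\psi_{\ell,j,m}$ meets $\Omega$. For $z\in Z$ and $0\le\ell<2^d$ put
\[
S_{\ell,z}\,y=\Big(\sum_j2^{-js_1}\sum_{m:\,Q_{j,m}\subset I}y_j(m)\,\psi_{\ell,j,m+2^jz}\Big)\Big|_\Omega,
\]
with only $j=0$ if $\ell=0$. By Theorem~\ref{wavelet} for $\cN^{s_2}_{u_2,p_2,\rho}$ and by \eqref{sandwich}, each $S_{\ell,z}:Y\to X_2$ is bounded.

Any $f\in B$ has an extension of quasi-norm at most $2$. Let $\lambda_{\ell,j,m}$ be its wavelet coefficients, and put $x^{\ell,z}_j(m)=2^{js_1}\lambda_{\ell,j,m+2^jz}$. By \eqref{sandwich} and Theorem~\ref{wavelet} for $\cN^{s_1}_{u_1,p_1,\infty}$, we have $x^{\ell,z}\in C_0K$ with $C_0$ independent of $f$. Moreover $f=\sum_{\ell,z}S_{\ell,z}x^{\ell,z}$, since the omitted wavelets vanish on $\Omega$. Therefore
\[
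B\subset C_0\sum_{\ell,z}S_{\ell,z}(K).
\]
This sum has a fixed number $2^d\,\#Z$ of terms, and $K$ is bounded in $Y$. So $X_1\hra X_2$, and approximating each term by means of the given net proves (i).

\emph{Step 2.} As $\Omega$ is open and non-empty, there is a small cube $Q_{j_0,m_0}$, $j_0\ge0$, such that $\supp\psi_{1,j,m}\subset\Omega$ whenever $Q_{j,m}\subset Q_{j_0,m_0}$. For $x\in V_j$ put
\[
T_jx=2^{-js_1}\sum_{m:\,Q_{j,m}\subset I}x(m)\,\psi_{1,\,j+j_0,\,m+2^jm_0}.
\]
All these wavelets are supported in $\Omega$. The associated step function is $2^{-js_1}x(2^{j_0}\cdot-m_0)$, and its quasi-norm in $\cM_{u,p}$ is $2^{-js_1-j_0d/u}\|x\|_{u,p}$. Every extension of $T_jx|_\Omega$ has the same coefficients as $T_jx$ at these wavelets. Hence Theorem~\ref{wavelet} and \eqref{sandwich} give
\[
\big\|T_jx|_\Omega\mid X_1\big\|\le C_1\|x\|_{u_1,p_1},\qquad
\big\|T_jx|_\Omega\mid X_2\big\|\gtrsim2^{-jd\gamma}\|x\|_{u_2,p_2}.
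\]
Applying the linear map $x\mapsto C_1^{-1}T_jx|_\Omega$ to the packing proves (ii).
\end{proof}

\begin{theorem}\label{main}
Let $\Omega\subset\Rd$ be a non-empty bounded open set, and let $s_i\in\R$, $0<p_i\le u_i<\infty$, $0<q_i\le\infty$, $i=1,2$. The embedding \eqref{id} exists and is compact if and only if $\gamma>\beta$. In that case the following holds for all $k\in\N$.
\begin{itemize}
\item[\upshape\bfseries(i)] If $\gamma>\gamma_*$, then $e_k(\id)\sim k^{-\gamma}$.
\item[\upshape\bfseries(ii)] If $\gamma<\gamma_*$, then $e_k(\id)\sim k^{-\alpha}\big(\log(1+k)\big)^\alpha$.
\item[\upshape\bfseries(iii)] If $\gamma=\gamma_*$, then $\alpha=\gamma$ and, with $\rho=\min\{p_2,q_2\}$,
\[
k^{-\gamma}\big(\log(1+k)\big)^\gamma\lesssim e_k(\id)\lesssim k^{-\gamma}\big(\log(1+k)\big)^{2\gamma+1/\rho}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma>\beta$. In (ii) and (iii) we have $\beta<\gamma\le\beta/\theta$. Hence $\beta>0$, $\theta<1$ and $\gamma-\beta=(1-\theta)\alpha$, and $\alpha=\gamma$ in (iii). Put
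\[
k_J=2^{Jd},\qquad k_J=J\,2^{Jd(1-\theta)},\qquad k_J=J^2\,2^{Jd(1-\theta)}
\]
in the cases (i), (ii), (iii), respectively. Each of these sequences increases to infinity and satisfies $k_{J+1}\lesssim k_J$ and $\log(1+k_J)\sim J$.

\emph{Step 1. Upper bounds.} Since $\id$ is bounded, we may assume that $k$ is large. By Proposition~\ref{upper} and Lemma~\ref{transfer}(i), $B$ has $(H,\delta)$-nets with $H\le Ck_J$. Take the largest $J$ with $Ck_J\le k-1$; then $k\sim k_J$. By \eqref{net}, $e_k(\id)$ is at most a constant multiple of
\[
2^{-Jd\gamma}=k_J^{-\gamma},\qquad
2^{-Jd(\gamma-\beta)}=(k_J/J)^{-\alpha},\qquad
J^{1/\rho}2^{-Jd(\gamma-\beta)}=J^{1/\rho}(k_J/J^2)^{-\gamma},
\]
respectively. These are the asserted upper bounds. In particular, $\id$ is compact.

\emph{Step 2. Lower bounds.} By Proposition~\ref{lower} and Lemma~\ref{transfer}(ii), for every $j\in\N$ the ball $B$ has packings with
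\begin{equation}\label{two}
(H,\delta)=\big(c\,2^{jd},\,c\,2^{-jd\gamma}\big)
\quad\text{and, if }\beta>0,\quad
(H,\delta)=\big(c\,j2^{jd(1-\theta)},\,c\,2^{-jd(\gamma-\beta)}\big).
\end{equation}
Use the first family in (i) and the second in (ii) and (iii). Take the smallest $j$ with $H\ge k$; then $H\sim k$ and $j\sim\log(1+k)$. Now \eqref{pack} gives $e_k(\id)\gtrsim k^{-\gamma}$ and $e_k(\id)\gtrsim(k/\log(1+k))^{-\alpha}$, respectively.

\emph{Step 3. Necessity.} Suppose that $X_1\hra X_2$ and $\gamma\le\beta$. The packings \eqref{two} still exist. Use the first family if $\beta=0$ and the second if $\beta>0$. Then $H\to\infty$ while $\delta\ge c$, so $\id$ is not compact.
\end{proof}

\begin{remark}\label{rem-compare}
We compare Theorem~\ref{main} with assertions (a) and (b) of the Introduction. There are three cases.
\begin{itemize}
\item If $\beta=0$, then $\gamma_*=0$, and (i) gives (a).
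\item If $\beta>\max\{0,\frac1{u_1}-\frac1{u_2}\}$, then $\gamma_*=\frac1{p_1}-\frac1{p_2}$. Here (i) gives (a), while (ii) and (iii) give (b), with logarithms in place of $k^\varepsilon$.
\item If $\beta=\frac1{u_1}-\frac1{u_2}>0$, then (i) gives (a) for $\gamma>\gamma_*$. What remains is the range \eqref{bad}. There $\alpha\le\gamma$, so the lower bounds in (ii) and (iii) show that $k^\gamma e_k(\id)\to\infty$, and (a) fails.
\end{itemize}
\end{remark}

\begin{remark}\label{rem-false}
The need for a correction can be seen from \cite{HS} alone. Let $\gamma=\frac13$, $(u_1,p_1)=(2,1)$ and $(u_2,p_2)=(4,2)$. Then $\beta=\frac1{u_1}-\frac1{u_2}=\frac14$, and (a) would give $e_k\sim k^{-1/3}$. But the target space embeds continuously into the one with $(u_2,p_2)=(2,2)$, for which (b) gives $e_k\gtrsim k^{-1/6}$. By Theorem~\ref{main} the true order is $(k/\log(1+k))^{-1/6}$.

The error lies in the proof of \cite[Lemma 3.8]{HS}, which bounds
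\[
\big(k2^{-jd}\big)^{\frac1r-\frac1{p_1}+\frac1{u_2}}\big(\log(1+2^{jd}/k)\big)^{\frac1{p_1}-\frac1{u_2}}
\]
by a constant for $j\lesssim k\lesssim2^{jd}$. For $p_1<u_2$ this requires $\frac1r>\frac1{p_1}-\frac1{u_2}$, whereas only $\frac1r>\max\{0,\frac1{u_1}-\frac1{u_2}\}$ is assumed there.
\end{remark}

\begin{remark}
We have not determined the exact power of the logarithm in (iii). It may depend on $q_1$, $q_2$ and on the choice of $\cN$ or $\cE$, and this information is lost in \eqref{sandwich}.
\end{remark}

\end{document}
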